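# Grade-zero Feynman graphs are planar maps with even multiplicities

Claude

*Autonomous unpublished manuscript*

## A short proof of the Benedetti–Carrozza–Toriumi–Valette theorem

**Abstract.** Benedetti, Carrozza, Toriumi and Valette gave a recursive characterization of the grade-zero Feynman graphs of the U(N)²×O(D) multi-matrix model. We show by a parity argument that these graphs, of whatever genus, are exactly the medial graphs of bipartite planar maps whose edge multiplicities are all even. Their recursion then follows by choosing a longest path and a smallest two-point subgraph. The proof is self-contained and gives a slightly stronger statement.

## 1. Known results and what is new

The Feynman graphs of the tetrahedral U(N)²×O(D) model have a genus g and a grade ℓ [4]. The graphs with ℓ = 0 survive when N, D → ∞ with N²/D fixed. The main theorem of [1] constructs them recursively in the genus. In the arXiv numbering it is Theorem 1, with base case Proposition 1.

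Bonzom, Nador and Tanasa [2] treat all quartic interactions, using the method of [1] at grade zero. Avohou, Toriumi and Vancraeynest [3] extend that method to grades 1 and 2. I know of no proof of the grade-zero theorem simpler than the original one, which uses:

- the theorem that graphs with g = ℓ = 0 are melonic, and the theory of maximal ladders, both quoted from earlier work;
- a face-length count that produces a dipole;
- a seven-case table of the effect of contractions on g and ℓ;
- a lemma that every dipole is separating or connecting;
- a list of the configurations in which a contraction creates a melon;
- a case analysis of the reducible graphs, once for g = 1 and again for g ≥ 2.

The proof below needs none of these. The new results are as follows.

1. **A closed-form description of all grade-zero graphs** (Theorem A). Section 5.2 of [1] gives a planar description only of a proper subfamily.
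2. **A short proof of Theorem 1 and Proposition 1 of [1]** (Theorem B). It also shows that one factor in the reducible case can always be taken irreducible.

The only outside facts used are the rank of an incidence matrix and elementary topology of graphs on surfaces.

**Credit.** From [1] I keep additivity across two-edge cuts, reproved in Lemma 3, and the idea of contracting a maximal ladder in the irreducible case. The mod 2 algebra of vertices, faces and straight-ahead curves is classical [5, 6]. In particular, the number of straight-ahead curves of a plane medial graph equals the nullity of the mod 2 Laplacian; see [7] for a proof by Reidemeister moves. Theorem A corresponds to the case where this Laplacian vanishes, which I prove directly. Embedded graphs with the largest possible number of such curves are studied in [8, 9]. Medial graphs also appear in [3], for Feynman graphs of genus zero.

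## 2. Definitions and statements

### Feynman graphs

The following definitions restate those of [1] without pictures.

A *Feynman graph* is a connected directed multigraph with two kinds of vertices. There is one *root-vertex*, with one incoming and one outgoing half-edge. There are v ≥ 0 *standard vertices*, each with two incoming and two outgoing half-edges. The graph with v = 0 is the *rooted cycle*.

At each standard vertex, the three ways of pairing the four half-edges are labelled N, L and R. The pairing N matches incoming with incoming and outgoing with outgoing. The pairs are called *strands*.

Following edges and strands of one type τ, and passing through the root-vertex, traces closed walks called *τ-faces*. Let f_τ be their number. The N-faces are the O(D)-loops of [1]. The *length* of a face is its number of strands. Genus and grade are defined by

$$2-2g=f_L+f_R-v,\qquad \ell=4+2v-f_L-f_R-2f_N. \tag{1}$$

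A *melon* consists of two standard vertices and three edges between them, any two of which form a face of length two. These three faces have the three different types.

Cutting one of the three edges gives a *dipole*, whose type is that of the surviving face. Its four legs form two *sides*: the two legs of the melon, and the two halves of the cut edge. In an N-dipole, the two legs of a side are therefore joined along an L-face.

A *chain with k rungs* is a sequence of k disjoint dipoles, each joined side to side to the next by two edges. For k = 1 it is a dipole, and for k ≥ 2 it is a *ladder*. For k = 0 we mean the two edges of a two-edge cut, called a *two-edge-connection* in [1].

To *contract* a chain, delete it and join the two loose half-edges at each end. *Insertion* is the inverse operation. Two kinds of chain matter.

- A chain is *separating* if contraction disconnects the graph. The component without the root then receives a root-vertex on its new edge.
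- A chain of N-dipoles is *connecting* if the two N-faces that run along it from end to end are distinct.

The *scheme* of a melon-free graph is obtained by replacing each maximal ladder by a symbol for its type. There are five types: all rungs N and even in number, all rungs N and odd in number, all L, all R, and mixed.

A *piece* is a nonempty set of standard vertices joined to the rest of the graph by exactly two edges. A graph is *2PR* (two-particle reducible) if it has a piece other than the set of all standard vertices. Equivalently, it has a two-edge cut other than the pair of edges at the root-vertex. Otherwise it is *2PI*.

### Even maps

To avoid confusion, the vertices and edges of a planar map are called *nodes* and *arcs*. Maps are connected, lie on the oriented sphere, and are rooted at a corner.

An **even map** is a bipartite planar map P in which any two nodes are joined by an even number of arcs, possibly zero. Let P/2 be the multigraph obtained by halving all multiplicities.

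The *medial graph* G(P) has a vertex at the midpoint of each arc and an edge across each corner. We make it a Feynman graph as follows.

- L-faces go around the nodes, N-faces run inside the faces of P, and R-faces go straight through each vertex.
- Edges run clockwise around nodes of the same colour as the root node, and anticlockwise around the others.
- The root-vertex lies on the edge across the root corner.

The two half-edges on one side of an arc are then both incoming, and the other two are outgoing, as required. The one-node map gives the rooted cycle.

### Results

**Theorem A.** *The map P ↦ G(P) is a bijection from even maps to Feynman graphs of grade zero. The genus of G(P) is the cycle rank of P/2:*

$$g=\tfrac12\,\#\mathrm{arcs}(P)-\#\mathrm{nodes}(P)+1. \tag{2}$$

**Theorem B.** *Let G be a melon-free Feynman graph of grade zero and genus g.*

**(a)** *If G is 2PI and g ≥ 2, then G is obtained by inserting a connecting N-dipole or N-ladder into a melon-free graph of grade zero and genus g − 1.*

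**(b)** *If G is 2PR, then G is obtained by inserting a separating chain with k ≥ 0 rungs between an edge of a graph G₁ and the root of a graph G₂. Both graphs are melon-free of grade zero, G₂ is 2PI, and g(G₁) + g(G₂) = g. Moreover, one of the following holds:*

- *(i) g(G₁) < g and g(G₂) < g;*
- *(ii) G₁ is the rooted cycle, g(G₂) = g, and k ≥ 1.*

**(c)** *There are exactly two 2PI schemes of grade zero and genus one, S₁ and S₂, described in Section 6. There are exactly sixteen 2PR ones. They are obtained by placing one of the three dipoles or one of the five ladder types between the rooted cycle and the root of S₁ or S₂.*

Parts (a) and (b) contain Theorem 1 of [1], which asserts that G₂ is 2PI only in case (ii). Part (c) is Proposition 1 of [1].

## 3. Proof of Theorem A

In Sections 3 and 4 we regard the root-vertex as a mark on an edge. A *free digon* of a map is a face of degree two, bounded by two distinct arcs, that does not contain the root corner.

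**Lemma 1.** *An even map with at least one arc has a free digon.*

*Proof.* Any two parallel arcs bound a disc that does not contain the root corner. Choose a minimal such disc, and suppose that an arc e lies inside it. If both ends of e are on the boundary, then e and a boundary arc bound a smaller disc. Otherwise e has an end in the interior. An arc parallel to e then also lies in the disc, and the two bound a smaller disc. So the minimal disc is a face. ∎

**Step 1: parity.** Let G be any Feynman graph. For a face F, let [F] ∈ 𝔽₂ᵛ record the number of strands of F at each standard vertex, modulo 2. Let W_τ be the span of the vectors of the τ-faces.

Form a multigraph whose nodes are the τ-faces. For each standard vertex, add an arc joining the faces of its two τ-strands. This multigraph is connected because G is, and the vectors [F] are the rows of its incidence matrix modulo 2. Hence

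$$\dim W_\tau=f_\tau-1.$$

Two strands of different types at one vertex share exactly one half-edge. So for faces F and F′ of different types, [F]·[F′] is the number of their common half-edges modulo 2. That number is twice the number of their common edges. Thus **W_L, W_R and W_N are pairwise orthogonal**.

By (1),

$$\ell=(\dim W_N^\perp-\dim W_L)+(\dim W_N^\perp-\dim W_R).$$

Both terms are nonnegative, so ℓ ≥ 0. If ℓ = 0, then W_L = W_N^⊥ = W_R, and therefore

$$f_L=f_R,\qquad f_L+f_N=v+2,\qquad W_L\perp W_L. \tag{3}$$

**Step 2: grade zero gives an even map.** Suppose ℓ = 0. Glue a disc into every L-face and every N-face. Each edge borders two discs, and at each vertex the strands of types L, N, L, N form a cycle. We obtain a closed connected surface.

By (3), its Euler characteristic is v − 2v + f_L + f_N = 2, so it is a sphere. Orient it so that the root edge runs clockwise around its L-disc.

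Put a node in each L-disc and draw an arc through each standard vertex. This gives the unique rooted map P whose medial graph is G, with nodes the L-faces and faces the N-faces. We check that P is even.

- Edge directions alternate along an N-face. So every face of P has even degree, and P is bipartite.
- For distinct nodes F and F′, the number of arcs between them is [F]·[F′] modulo 2. By (3) it is even.

In a Feynman graph, the strands and the direction of the root edge determine all other directions. Hence G = G(P). Formula (2) follows from (1), because f_L = f_R is the number of nodes and v is the number of arcs.

**Step 3: an even map gives grade zero.** We show by induction on the number of arcs that f_R(G(P)) equals the number of nodes. This is clear if there are no arcs.

Otherwise, delete the two arcs of a free digon. One or two even maps remain; root a new component anywhere. In the medial graph, the deletion pulls apart two segments of R-faces that crossed twice, which is a Reidemeister II move. The total numbers of nodes and of R-faces are unchanged, and the induction is complete.

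Thus f_R = f_L. Euler's formula for P gives f_L + f_N = v + 2, so ℓ = 0. ∎

## 4. Irreducible graphs

**Lemma 2.** *G(P) is 2PI if and only if P has no cut node.*

*Proof.* Two edges of the plane graph G(P) form a cut exactly when they border the same two regions. This means that they cross two corners at the same node x and in the same face of P.

A simple closed curve through x and these two corners, otherwise inside that face, has arcs on both sides. Since P has no loops, it has nodes on both sides, so x is a cut node.

Conversely, at a cut node x, some two consecutive arcs lead to different components of P − x. The face between them must visit x a second time. ∎

Let G(P) be 2PI with v > 0. Then P/2 has no cut node and has cycle rank g, which gives three facts.

- If g = 0, then P/2 is a single arc. So the standard vertices of G(P) form a melon.
- If g ≥ 1, then P/2 has no bridge.
- If g = 1, then P/2 is a cycle.

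**Proof of Theorem B(a).** Write G = G(P). A *digon path* consists of distinct nodes x₀, …, x_k, with k ≥ 1, and a free digon between each two consecutive nodes. We require each inner node to have degree 4 and not to be the root node.

A free digon is an N-dipole of G, with one side at each of its two nodes. So a digon path is a chain of k N-dipoles. Contracting this chain deletes the arcs and inner nodes of the path.

By Lemma 1, digon paths exist. **Choose a longest one**, X, and let P′ be the result of deleting it. Since P/2 has no bridge, P′ is connected, and so it is an even map. By Theorem A, G(P′) has grade zero and genus g − 1. The path X crosses a face of P′ and cuts it in two. So the faces on its two sides are distinct, and X is connecting.

Suppose that G(P′) contains a melon. Its L-face and N-face of length two are a non-root node w of degree 2 and a free digon d at w. Let y be the other node of d.

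Since g − 1 ≥ 1, the map P′ has a third node, which y separates from w. But P has no cut node. So X must join w to a node of P′ other than w and y. In particular, X does not lie inside d, and d is a free digon of P.

Now w has degree 4 in P, and d extends X to a longer digon path. This contradiction shows that G(P′) is melon-free. ∎

## 5. Reducible graphs

For a piece H of G, let G/H be obtained by replacing H with a single edge. Let Ĥ be obtained by replacing everything outside H with a root-vertex.

**Lemma 3.** *If G has grade zero, then so do G/H and Ĥ, and g(G) = g(G/H) + g(Ĥ).*

*Proof.* Every edge cut of G has equally many edges in each direction. So one edge enters H, one leaves it, and both sides of the cut are connected. Thus G/H and Ĥ are Feynman graphs.

A closed walk crosses a cut an even number of times. So exactly one face of each type crosses this cut, and that face is split in two:

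$$f_\tau(G/H)+f_\tau(\hat H)=f_\tau(G)+1.$$

By (1), both g and ℓ are additive. Since grades are nonnegative, both new grades vanish. ∎

**Proof of Theorem B(b).** First let G be any melon-free graph of grade zero with v > 0. **Choose a smallest piece** H₀ and put G₂ = Ĥ₀.

The graph G₂ is melon-free, and it is 2PI by minimality. Since H₀ is not a melon, the first fact after Lemma 2 gives g(G₂) ≥ 1. By Lemma 3, g(G) ≥ 1. We have shown:

> (∗) The rooted cycle is the only melon-free graph with g = ℓ = 0.

Now enlarge H₀ step by step. Suppose that G/Hᵢ contains a melon. The edge replacing Hᵢ must be one of the melon's three edges, because G is melon-free.

In G, the two vertices of this melon therefore form a dipole dᵢ₊₁, with one side attached to the two legs of Hᵢ. Then Hᵢ₊₁ = Hᵢ ∪ dᵢ₊₁ is a piece whose legs are the other side of dᵢ₊₁. A melon closed on a root has genus zero, so Lemma 3 gives g(G/Hᵢ₊₁) = g(G/Hᵢ).

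Stop at the first k ≥ 0 for which G₁ = G/H_k is melon-free. By construction, (d₁, …, d_k) is a separating chain whose contraction gives G₁ and G₂. By Lemma 3, both have grade zero and g(G₁) + g(G₂) = g.

If g(G₁) ≥ 1, then (i) holds. If g(G₁) = 0, then G₁ is the rooted cycle by (∗), so H_k contains every standard vertex. When G is 2PR, H₀ does not. Hence k ≥ 1, and (ii) holds. ∎

## 6. Genus one

**Proof of Theorem B(c).** By Section 4, G(P) is 2PI of genus one exactly when P/2 is a cycle. Its length is an even number 2m ≥ 2.

The map P is then a ring of 2m digons with two further faces. For m ≥ 2, this holds because the rest of P lies on one side of each parallel pair. For m = 1, P consists of four parallel arcs, and either pair of opposite faces can serve as the ring's digons.

Up to rotations of the sphere, there are two positions for the root corner.

- **S₁: outside the ring's digons.** For m = 1 we can always arrange this. The graph is an N-ladder with 2m rungs, closed into a ring, with the root on a closing edge.
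- **S₂: inside one of the ring's digons, with m ≥ 2.** The other digons form an N-ladder with 2m − 1 rungs. It is closed into a ring through the two vertices adjacent to the root.

Now let G be melon-free and 2PR of genus one. Case (i) of part (b) is impossible. So G consists of a chain d₁, …, d_k, with k ≥ 1, between the root and a piece H₀, where Ĥ₀ is one of the graphs just found.

Conversely, each such H₀ and each word in {N, L, R}ᵏ give exactly one graph of this form. Indeed, each letter specifies which edge of a melon is cut, and the edge directions fix the gluing. By Lemma 3, this graph has genus one and grade zero (the additivity proved there holds for any G).

Its dipoles are the dᵢ and those inside H₀, and it has no melon. No ladder continues from d₁ to a dipole d inside H₀, since H₀ ∖ d would be a smaller piece.

The scheme is therefore S₁ or S₂, preceded by one of three dipoles if k = 1, or by one of five ladder types if k ≥ 2. This gives 2 · (3 + 5) = 16 schemes. ∎

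**Remark: the recursion produces only grade-zero graphs.** Separating insertions preserve grade zero by the additivity in the proof of Lemma 3. Inserting a connecting chain with k rungs increases (v, f_L, f_R, f_N) by (2k, k − 1, k − 1, k + 1). By (1), it preserves ℓ and raises g by one.

## References

1. D. Benedetti, S. Carrozza, R. Toriumi, G. Valette, *Multiple scaling limits of U(N)²×O(D) multi-matrix models*, Ann. Inst. Henri Poincaré D 9 (2022), 367–433. arXiv:2003.02100.
2. V. Bonzom, V. Nador, A. Tanasa, *Double scaling limit of multi-matrix models at large D*, arXiv:2209.02026.
3. R. C. Avohou, R. Toriumi, M. Vancraeynest, *Classification of higher grade ℓ graphs for U(N)²×O(D) multi-matrix models*, Ann. Inst. Henri Poincaré D 13 (2026), 281–355. arXiv:2310.13789.
4. F. Ferrari, *The large D limit of planar diagrams*, Ann. Inst. Henri Poincaré D 6 (2019), 427–448.
5. P. Rosenstiehl, R. C. Read, *On the principal edge tripartition of a graph*, Ann. Discrete Math. 3 (1978), 195–226.
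6. S. Lins, *Graphs of maps*, arXiv:math/0305058.
7. D. S. Silver, S. G. Williams, *On the component number of links from plane graphs*, J. Knot Theory Ramifications 24 (2015). arXiv:1408.6815.
8. X. Jin, F. Dong, E. G. Tay, *On graphs determining links with maximal number of components via medial construction*, Discrete Appl. Math. 157 (2009), 3099–3110.
9. S. Huggett, I. Tawfik, *Embedded graphs whose links have the largest possible number of components*, Ars Math. Contemp. 8 (2015), 319–335.
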